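\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{theoremN}{Theorem}[section]
\newtheorem{propositionN}[theoremN]{Proposition}
\newtheorem{lemmaN}[theoremN]{Lemma}
\theoremstyle{definition}
\newtheorem{definitionN}[theoremN]{Definition}

\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\ab}{\overline{\alpha}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\xx}{\mathbf{x}}

\title[A Short Proof of the Geometric Links-Quivers Correspondence]{A Short Proof of the Geometric Links-Quivers Correspondence for Rational Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

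\begin{abstract}
Higgins showed that a quiver for the antisymmetric colored HOMFLY-PT polynomials of a rational link can be read from winding numbers in the first two configuration spaces of the 3-punctured plane. We give a short proof of this theorem, for knots and for 2-component links, by evaluating one intersection sum in two ways. No quiver is built for a tangle, and no matrix entries are permuted. The proof also determines the overall normalization, which corrects two of the three constants in the original statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Links-Quivers Correspondence of Kucharski, Reineke, Sto\v si\'c, and Su\l{}kowski \cite{KRSS17,K19} conjectures that two integer vectors $S,A$ and one symmetric integer matrix $Q$ determine the HOMFLY-PT polynomials of a link in all one-column colors. Sto\v si\'c and Wedrich \cite{SW21} proved it for rational links by building $S$, $A$, and $Q$ one crossing at a time. Higgins \cite{H2} then found a way to read such data directly from two curves in the 3-punctured plane. His quivers have since been used to study tails of colored HOMFLY-PT polynomials \cite{BGHPZ}.

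Let $P(L)=\sum_{j\geq0}P_j(L)x^j$, where $P_j(L)$ is the reduced $\bigwedge^j$-colored HOMFLY-PT polynomial, and let $\mathcal D(L)$ be the two-curve diagram of a rational link $L$. The purpose of this paper is to give a short proof of the two main theorems of \cite{H2}.

\begin{theorem}\label{knotintro}
Every rational knot $K_{u/v}$ satisfies
\begin{equation}\label{PK}
P(K_{u/v})=\sum_{\dd\in\mathbb N^u}(-q)^{S\cdot\dd}a^{A\cdot\dd}q^{\dd\cdot Q\cdot\dd^T}\qb{|\dd|}{d_1,\dots,d_u}x^{|\dd|}.
\end{equation}
Here the indices are the $u$ intersection points in $\mathcal D(K_{u/v})$, the vectors $S$ and $A$ are given by winding numbers about the punctures, and $Q$ is given by these together with the winding numbers of two points about each other.
\end{theorem}

\begin{theorem}\label{linkintro}
Every 2-component rational link $L_{u/v}$ satisfies
\begin{equation}\label{PL}
P(L_{u/v})=\sum_{\dd\in\mathbb N^{2u}}\frac{(-q)^{S\cdot\dd}a^{A\cdot\dd}q^{\dd\cdot Q\cdot\dd^T}}{\prod_{i=1}^{2u}(q^2;q^2)_{d_i}}x^{|\dd|},
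\end{equation}
where $S$, $A$, and $Q$ are given by the same winding number formulas, applied to the $2u$ intersection points in $\mathcal D(L_{u/v})$.
\end{theorem}

The precise versions are Theorems \ref{knotthm} and \ref{linkthm}. They have the same winding number formulas as Theorems 4.6 and 5.4 of \cite{H2}. Those formulas also contain three additive constants. Two of the constants printed in \cite{H2} need to be changed for some links, as we show in Section \ref{corsec}.

The proof in \cite{H2} starts from a geometric quiver for rational tangles, which is the subject of a separate paper \cite{H1}. It reduces the number of indices, closes the tangle algebraically, and compares the result with $Q$ block by block. The two matrices usually differ, and they are connected by ordered sequences of transpositions justified by \cite{JKLN21}.

None of these steps is needed here. We take $j$ parallel copies of one curve of $\mathcal D(L)$ and form a weighted sum over all ways to choose, on each copy, an intersection point with the other curve. The sum does not change under isotopy. When the curves are straight, it is the coefficient of $x^j$ in the quiver form (Proposition \ref{quiverprop}). When the copies are stretched into vertical segments, the $q$-binomial theorem turns it into the skein-theoretic formula for $P_j$. The only quoted results about link invariants are the twist and closure rules of \cite{SW21}, which \cite{H2} also takes as the definition of $P_j$.

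The tools have earlier sources. The sum is an elementary form of the intersection pairing of Lawrence \cite{L93} and Bigelow \cite{B02}; see Anghel \cite{A22} for colored Jones polynomials. Cutting rules like Lemma \ref{hairpin} are familiar for these pairings, for instance from Martel \cite{M22}. Proposition \ref{tangleprop} is a decategorified variant of Wedrich's intersection model for rational tangles \cite{W16}, and we prove it from scratch. Higgins \cite{H1} already uses the inversion formula for multinomials in his treatment of tangles. Measuring gradings against a line field on the pillowcase is standard in Floer theory; see \cite{HHK18}. What we add is the observation that the closure rules are cutting rules too, so that the whole computation can be made on the diagram of the link.

\bigskip\noindent
\textbf{Structure of Paper.} Section \ref{bgrd} recalls the skein rules. Section \ref{geosec} defines the diagrams and the intersection sum, and shows that parallel copies give the quiver form. Section \ref{tanglesec} shows that vertical segments give the skein rules. Sections \ref{knotsec} and \ref{linksec} compare the two for knots and for links, and each includes an example.

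\section{Background}\label{bgrd}

\subsection{Quantum Algebra}

Throughout, $t=q^2$, and the color $j$ is fixed. We write $|\dd|=\sum_i d_i$ and
\[
(x;t)_h=\prod_{r=0}^{h-1}(1-xt^r),\qquad
\qb{|\dd|}{d_1,\dots,d_N}=\frac{(t;t)_{|\dd|}}{\prod_i(t;t)_{d_i}},\qquad
\qb hk=\qb h{k,h-k},
\]
with $\qb hk=0$ unless $0\leq k\leq h$. Inverting $t$ gives
\begin{equation}\label{invert}
\qb hk_{t^{-1}}=t^{-k(h-k)}\qb hk,\qquad (x^{-1};t^{-1})_h=(-x)^{-h}t^{-\binom h2}(x;t)_h.
\end{equation}
We need the $q$-binomial theorem and MacMahon's inversion formula \cite[Chapter 3]{An76}:
\begin{align}
\prod_{r=0}^{h-1}(U-t^rV)&=\sum_k(-1)^kt^{\binom k2}\qb hk V^kU^{h-k},\label{qbin}\\
\qb{|\dd|}{d_1,\dots,d_N}&=\sum_\sigma t^{\inv(\sigma)}.\label{macmahon}
\end{align}
Here $U$ and $V$ commute, $\sigma$ runs over the words with $d_i$ letters equal to $i$, and $\inv(\sigma)$ counts the pairs $r<s$ with $\sigma_r>\sigma_s$.

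\subsection{Rational Tangles and Their Closures}

The positive rational tangle $\tau_{u/v}$ is built from the tangle $\tau_{0/1}$ of two upward strands by top twists $T\tau_{u/v}=\tau_{(u+v)/v}$ and right twists $R\tau_{u/v}=\tau_{u/(u+v)}$, beginning with $T$. Its boundary has one of three orientations, called $UP$, $OP$, and $RI$. The tangle $\tau_{0/1}$ is $UP$. The twist $T$ preserves $UP$ and exchanges $OP$ with $RI$, while $R$ preserves $RI$ and exchanges $UP$ with $OP$.

Write $\#TX$ and $\#RX$ for the numbers of top and right twists applied to orientation $X$ in building a tangle, and put
\[
m=\#RRI-\#TUP,\qquad n=\#TOP+\#TRI-\#RUP-\#ROP.
\]
Put $\epsilon=0$ for a $UP$ tangle and $\epsilon=1$ for an $RI$ tangle.

If $u>v$ and $\tau_{u/v}$ is $UP$ or $OP$, joining its top ends to its bottom ends gives a knot $K_{u/v}$ for odd $u$ and a 2-component link $L_{u/v}$ for even $u$. In this case $\tau_{u/v}=T\tau_{(u-v)/v}$, and $\tau_{(u-v)/v}$ is $UP$ or $RI$.

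\begin{definitionN}\label{mudef}
The \emph{correction terms} of the closure of $\tau_{u/v}$ are
\[
\mu_1=m+n,\qquad \mu_2=n-\epsilon,\qquad \mu_3=\epsilon-n,
\]
where $m,n,\epsilon$ are those of $\tau_{(u-v)/v}$. We set $C=(-q)^{\mu_1j}a^{\mu_2j}q^{\mu_3j^2}$.
\end{definitionN}

\subsection{Colored HOMFLY-PT Polynomials of Rational Links}

The skein module for orientation $X$ has a basis of webs $X[j,k]$, $0\leq k\leq j$. The evaluation $\langle\tau\rangle_j$ is determined by $\langle\tau_{0/1}\rangle_j=UP[j,0]$ and Wedrich's twist rules \cite{W16}. In the normalization of \cite[Section 2.3]{SW21}, they are
\begin{align*}
TUP[j,k]&=\textstyle\sum_h(-q)^{h-j}q^{k^2}\qb hk\,UP[j,h],\\
TOP[j,k]&=\textstyle\sum_h(-q)^ha^kq^{k^2-2jk}\qb hk\,RI[j,h],\\
TRI[j,k]&=\textstyle\sum_h(-q)^ha^hq^{k^2-2jh}\qb hk\,OP[j,h],\\
RUP[j,k]&=\textstyle\sum_h(-q)^{h-j}a^{h-j}q^{k^2+j^2-2kh}\qb{j-h}{k-h}\,OP[j,h],\\
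ROP[j,k]&=\textstyle\sum_h(-q)^{h-j}a^{k-j}q^{2h(j-k)+(k-j)^2}\qb{j-h}{k-h}\,UP[j,h],\\
RRI[j,k]&=\textstyle\sum_h(-q)^hq^{2h(j-k)+k^2-j^2}\qb{j-h}{k-h}\,RI[j,h].
\end{align*}
The invariant of the closure is $P_j=\Cl(T\langle\tau_{(u-v)/v}\rangle_j)$, computed by the closure rules of \cite{SW21}:
\begin{align*}
\Cl(TUP[j,k])&=(-q)^kq^{2k^2}\qb jk\frac{(a^2q^{2-2j-2k};t)_k}{(t;t)_k},\\
\Cl(TRI[j,k])&=(-q)^{k-j}a^{2(k-j)}q^{2(k-j)^2}\qb jk\frac{(a^2q^{2-4j+2k};t)_{j-k}}{(t;t)_{j-k}}.
\end{align*}
These are written in the framing used in \cite[Section 2.4]{H2}. A change of framing multiplies $P_j$ by a power of $(-q)^ja^jq^{-j^2}$.

The eight rules have a uniform description. Put $y_+=-aq^{1-2j}$, and let $(y_1,y_2,y_3)$ be
\begin{equation}\label{weights}
(-q,-q,y_+)\ \text{for }UP,\qquad(-q,y_+,-q)\ \text{for }OP,\qquad(y_+,-q,-q)\ \text{for }RI.
\end{equation}
By substitution, the $h$-th coefficients of $TX[j,k]$ and $RX[j,k]$ are
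\begin{equation}\label{twist}
T_{hk}=y_1^h(-y_2)^kt^{\binom k2}\qb hk,\qquad
R_{hk}=y_3^{h-j}(-y_2)^{k-j}t^{-\binom{j-k}2}\qb{j-h}{j-k}_{t^{-1}},
\end{equation}
except for an extra factor $(-q)^{-j}$ in $TUP$ and an extra factor $(-q)^j$ in $RRI$. Similarly, let $\nu=(-q)^{-j}a^{-2j}q^{3j^2}$. By (\ref{invert}) and $(x;t)_j=(x;t)_h(xt^h;t)_{j-h}$, both closure rules say that
\begin{equation}\label{closure}
\Cl(TX[j,k])=\nu^\epsilon(y_+^2;t)_j\,w_k,\qquad
w_k=\frac{q^{k^2-\epsilon j^2}}{(y_1^{-2};t^{-1})_k\,(y_3^2;t)_{j-k}}\qb jk.
\end{equation}

\section{Quiver Forms from Intersections}\label{geosec}

\subsection{Construction of Lagrangians}\label{lagsec}

Let $M$ be $\mathbb C$ with the points $p_1=-1$, $p_2=0$, $p_3=1$ removed. They cut the real axis into intervals $e_0,e_1,e_2,e_3$, from left to right. We draw the diagrams of \cite{H2} with straight lines in the pillowcase. Nothing is lost, since straight curves are in minimal position, and a pair of curves in minimal position is unique up to isotopy.

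The integral $\int d\zeta/\sqrt{\zeta^3-\zeta}$ maps each half-plane to a square. This identifies $\mathbb C\cup\{\infty\}$ with $\mathbb R^2$ modulo $(2\mathbb Z)^2$ and $\pm1$. We choose coordinates $(\xi,\eta)$ in which the lower half-plane is the unit square, with $p_1=(0,1)$, $p_2=(0,0)$, and $p_3=(1,0)$. The words \emph{straight} and \emph{slope} refer to these coordinates. All other directions refer to $\mathbb C$. The twists act by the shears
\[
T(\xi,\eta)=(\xi,\xi+\eta-1),\qquad R(\xi,\eta)=(\xi+\eta-1,\eta).
\]
The first shear reverses $e_1$, fixes $e_3$, and twists the annulus between them halfway around. We perform it by an isotopy of the plane that turns the segment $e_1$ counterclockwise through $\pi$ about its midpoint and keeps $e_3$ in place. Likewise, $R$ turns $e_2$ clockwise and keeps $e_0$ in place.

For $\tau_{0/1}$, name the punctures $Y,X^-,X^+$ from left to right, and let $\alpha_{0/1}=e_2$. For very small $\delta>0$, the closed curve $\eta=\delta$ surrounds $e_2$. Cut it open next to $X^-$ and join both ends to $X^-$ by short segments. This gives an open arc $\ab_{0/1}$ in $M$. Applying the twists that build $\tau_{u/v}$, with the punctures carrying their names, gives $\alpha_{u/v}$ and $\ab_{u/v}$. Apart from the two short segments, these are straight of slope $u/v$.

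The puncture $X^+$ is $p_3$, $p_2$, or $p_1$ according as the tangle is $UP$, $OP$, or $RI$. So if $X^+$ has \emph{weight} $y_+$ and the other two punctures have weight $-q$, then $p_i$ has the weight $y_i$ of (\ref{weights}).

Suppose that $u>v$ and $\tau_{u/v}$ is $UP$ or $OP$. Then $X^+$ is one end of $e_2$. Since $\alpha_{u/v}$ lifts to a segment with displacement $(v,u)$, the other end is $Y$ for odd $u$ and $X^-$ for even $u$.

\begin{definitionN}
The diagram $\mathcal D(K_{u/v})$ consists of $\ab_{u/v}$ and the arc $\beta=e_2$, oriented away from $X^+$ and very slightly shortened. The diagram $\mathcal D(L_{u/v})$ consists of $\ab_{u/v}$ and the following arc $\beta'$. Take the closed curve $\eta=\delta'$ around $e_2$, with $\delta\ll\delta'\ll1$, orient it clockwise, and cut it open where it meets $\alpha_{u/v}$ next to $X^+$.
\end{definitionN}

\subsection{Loops and Homomorphisms}

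Let $B$ be $\beta$ or $\beta'$, and let $\ab=\ab_{u/v}$. List the points of $\ab\cap B$ as $\kappa_1,\dots,\kappa_N$ in order along $B$, so that $N=u$ for a knot and $N=2u$ for a link. The first point $\kappa_1$ is the one indexed by $\omega$ in \cite{H2}. Let $B_1,B_2,\dots$ be close parallel copies of $B$, numbered from left to right as seen when traveling along $B$. Each carries a copy of every $\kappa_i$.

Let $\gamma_{k,i}$ be the loop that goes from $\kappa_k$ to $\kappa_i$ along $\ab$ and returns along $B$, and let $\gamma_k=\gamma_{k,1}$. The loop $\tilde\gamma_{k,i}$ lies in the space $\Conf^2(M)$ of unordered pairs. It starts at $\{\kappa_i,\kappa_k\}$, with the earlier point on $B_1$ and the other on $B_2$. It goes within $\Conf^2(\ab)$ to the two copies of $\kappa_i$, and returns within $B_1\times B_2$. Both of these spaces are contractible, so the loop is well defined up to homotopy.

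Let $\Psi_V$ be the clockwise winding number about a puncture $V$, and let $\Psi=\Psi_{X^+}+\Psi_{X^-}+\Psi_Y$. For a loop in $\Conf^2(M)$, let $\Phi$ be the number of clockwise half turns that the two points make about each other.

\begin{definitionN}[Higgins's formulas]\label{SAQ}
Set
\begin{align*}
S_i&=\Psi(\gamma_i)+\mu_1, & Q_{ii}&=(\Psi_{X^-}+\Psi_Y-3\Psi_{X^+})(\gamma_i)+\mu_3,\\
A_i&=2\Psi_{X^+}(\gamma_i)+\mu_2, & Q_{ik}&=Q_{ii}+\Phi(\tilde\gamma_{k,i})-2\Psi_{X^+}(\gamma_{k,i}).
\end{align*}
\end{definitionN}

\subsection{The Intersection Sum}

Suppose two points move in the plane without colliding. Let $\theta$ be the clockwise angle from the vertical to the line through them, chosen continuously. Their \emph{crossing number} is the increase of $\lfloor\theta/\pi\rfloor$. Thus it gains $1$ when one point passes above the other from left to right, or below it from right to left, and it loses $1$ in the reverse motions.

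For a motion of $j$ points of $M$, called \emph{particles}, define
\[
\rho=\prod_{\text{two particles}}t^{\text{crossing number}}\prod_{\text{a particle and a puncture}}(\text{weight of the puncture})^{\text{crossing number}}.
\]
The punctures may move as well. The monomial $\rho$ is multiplicative and depends only on the homotopy class of the motion. Along a closed loop, the crossing number with a puncture $V$ is $2\Psi_V$, and that of two particles is $\Phi$.

A \emph{grading} of a contractible set of configurations is a function $g$ from that set to $\mathbb Q(q,a)^\times$ such that $g(\xx')=\rho\, g(\xx)$ for every motion from $\xx$ to $\xx'$ within the set. It is determined by its value at one configuration. When the set is deformed, we carry the grading along by the same rule.

\begin{definitionN}
Orient $\ab$, and let $f$ be a grading of $\Conf^j(\ab)$. A \emph{system} $b$ consists of $j$ disjoint oriented compact arcs in $M$, transverse to $\ab$ and with endpoints off $\ab$, together with a grading $g$ of their product. A \emph{state} $\xx$ is a choice of one intersection point with $\ab$ on each arc. Put
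\[
\wt(\xx)=\operatorname{sign}(\xx)\frac{g(\xx)}{f(\xx)},\qquad Z(b)=Z(\ab,b)=\sum_\xx\wt(\xx),
\]
where $\operatorname{sign}(\xx)$ is the product of the $j$ intersection signs.
\end{definitionN}

Reversing one arc of $b$ negates $Z(b)$. We may also \emph{cut} $b$ by deleting subarcs that miss $\ab$. Then $Z(b)$ is the sum of $Z$ over all systems formed by choosing one remaining piece of each arc, with the restricted grading.

\begin{lemmaN}\label{invariance}
Move the punctures, the arc $\ab$, and the system $b$ by isotopies, so that the ends of $\ab$ stay at $X^-$ and the endpoints of $b$ stay off $\ab$. Then $Z(\ab,b)$ is constant, and so is the weight of any state that persists.
\end{lemmaN}

\begin{proof}
While a state moves, its sign is constant, and $f$ and $g$ are multiplied by the same monomial. In a generic isotopy, the only other event is the birth or death of two intersection points on one arc. These have opposite signs, so the states containing them cancel in pairs.
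\end{proof}

\subsection{Parallel Copies}

Let $B^j$ be the system $B_1,\dots,B_j$, with any grading. Let $\xx_\omega$ be the state with every particle at a copy of $\kappa_1$. The ratio $Z(B^j)/\wt(\xx_\omega)$ does not depend on the gradings or the orientations.

\begin{propositionN}\label{quiverprop}
The matrix $Q$ of Definition \ref{SAQ} is symmetric, and
\[
C\,\frac{Z(B^j)}{\wt(\xx_\omega)}=\sum_{|\dd|=j}(-q)^{S\cdot\dd}a^{A\cdot\dd}q^{\dd\cdot Q\cdot\dd^T}\qb j{d_1,\dots,d_N}.
\]
\end{propositionN}

\begin{proof}
Put $\psi_i=\Psi(\gamma_i)$ and $\psi_i^+=\Psi_{X^+}(\gamma_i)$. Consider the loop that starts with $\kappa_i$ on $B_1$ and $\kappa_k$ on $B_2$, goes within $\Conf^2(\ab)$ to the two copies of $\kappa_1$, and returns within $B_1\times B_2$. Let $\phi(i,k)$ be the value of $\Phi$ on this loop. We claim:
\begin{enumerate}
\item[(i)] $\phi(k,i)=\phi(i,k)+1$ for $i<k$;
\item[(ii)] $\phi(i,i)=\psi_i$;
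\item[(iii)] the intersection signs at $\kappa_i$ and $\kappa_1$ differ by the factor $(-1)^{\psi_i}$.
\end{enumerate}
In (i), the two starting configurations are the two pairs of opposite corners of a rectangle between $B_1$ and $B_2$. Going from $(k,i)$ to $(i,k)$ along $\ab$ and back along $B_1\times B_2$ takes each particle halfway around the rectangle clockwise. This is one half turn.

For (ii), move the two particles around $\gamma_i$ together. They can be kept at the ends of a short segment of slope $u/v$, because $\ab$ has that slope and $B$ has slope $0$. A line of fixed slope at the point $\zeta$ has argument $\frac12\arg(\zeta^3-\zeta)$ plus a constant. Along $\gamma_i$ it therefore makes $\psi_i$ clockwise half turns. This proves (ii). It also proves (iii), since the particles are exchanged exactly when $\ab$ crosses $B$ in opposite directions at $\kappa_i$ and $\kappa_1$.

Let $G$ be the symmetric matrix with $G_{ik}=\phi(i,k)$ for $i\leq k$. Concatenating paths gives $\Phi(\tilde\gamma_{k,i})=G_{ik}-G_{ii}$ and $\Psi_{X^+}(\gamma_{k,i})=\psi_k^+-\psi_i^+$. By (ii),
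\begin{equation}\label{Qsym}
Q_{ik}=G_{ik}-2\psi_i^+-2\psi_k^++\mu_3\qquad\text{for all }i,k.
\end{equation}
In particular, $Q$ is symmetric.

A state $\xx$ is a word $\sigma$ of length $j$, with $\kappa_{\sigma_r}$ chosen on $B_r$. Up to the sign given by (iii), $\wt(\xx)/\wt(\xx_\omega)$ is the value of $\rho$ on the loop that goes from $\xx$ to $\xx_\omega$ along $\ab$ and returns along the $B_r$. In each half of this loop, the crossing number of a pair depends only on its first and last positions. Hence the total crossing numbers can be computed one particle or one pair at a time, regardless of how the loop permutes the particles. Since $y_+^2=ta^2q^{-4j}$, we get
\[
\frac{\wt(\xx)}{\wt(\xx_\omega)}=\prod_r(-t)^{\psi_{\sigma_r}}(a^2q^{-4j})^{\psi^+_{\sigma_r}}\prod_{r<s}t^{\phi(\sigma_r,\sigma_s)}.
\]
If $\sigma$ has $d_i$ letters equal to $i$, then (i) and (ii) give
\[
2\sum_{r<s}\phi(\sigma_r,\sigma_s)=\dd\cdot G\cdot\dd^T-\psi\cdot\dd+2\inv(\sigma).
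\]
Together with (\ref{Qsym}), this shows that $C\wt(\xx)/\wt(\xx_\omega)=(-q)^{S\cdot\dd}a^{A\cdot\dd}q^{\dd\cdot Q\cdot\dd^T}t^{\inv(\sigma)}$. Now sum over $\sigma$ using (\ref{macmahon}).
\end{proof}

\section{Intersection Sums for Rational Tangles}\label{tanglesec}

\subsection{Vertical Systems}

Let $l_A$ and $l_I$ be upward vertical segments through $e_1$ and $e_2$, reaching far above and below $\ab$. If $p_1\neq X^-$, let $\dot l_A$ be the lower half of a copy of $l_A$ that passes very close to $p_1$. If $p_3\ne X^-$, let $\dot l_I$ be the lower half of a copy of $l_I$ that passes very close to $p_3$.

A monomial such as $l_A^k\dot l_I^{\,j-k}$ denotes the system with the indicated numbers of parallel copies. Vertical motions have no crossings, so we give it the constant grading $1$. We extend $Z$ linearly to combinations of monomials.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.9]
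\foreach \x/\i in {-1.5/1,0/2,1.5/3}{\fill (\x,0) circle (2pt) node[above]{$p_\i$};}
\foreach \r in {.45,.8}{\draw[thick,->] (-\r,1)--(-\r,-.6) arc (180:360:\r)--(\r,1);}
\begin{scope}[xshift=6cm]
\fill (0,0) circle (2pt) node[below]{$p_3$};
\foreach \r in {.45,.8}{\draw[thick,->] (-\r,-1.4)--(-\r,0) arc (180:0:\r)--(\r,-1.4);}
\end{scope}
\end{tikzpicture}
\caption{The nested hairpins in parts (a) and (b) of Lemma \ref{hairpin}.}
\label{hairpinfig}
\end{figure}

\begin{lemmaN}\label{hairpin}
The following substitutions do not change $Z$.
\begin{enumerate}
\item[(a)] Suppose $h$ arcs are nested hairpins, each going down a copy of $l_A$, passing under $p_2$ far below $\ab$, and going up a copy of $l_I$. Suppose the other arcs are vertical and outside the nest, and the grading is $1$ when the $h$ particles are on the right legs. Then the nest may be replaced by
\[
\prod_{r=0}^{h-1}(l_I-y_2t^rl_A)=\sum_k(-y_2)^kt^{\binom k2}\qb hk\,l_A^k\,l_I^{h-k}.
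\]
The same holds with $\dot l_A$ in place of $l_A$, or $\dot l_I$ in place of $l_I$, or both.
\item[(b)] In a monomial, if $p_3\neq X^-$, the full power $l_I^h$ may be replaced by $(y_3^2;t)_h\,\dot l_I^{\,h}$. If $p_1\neq X^-$, the full power $l_A^h$ may be replaced by $(y_1^{-2};t^{-1})_h\,\dot l_A^{\,h}$.
\end{enumerate}
\end{lemmaN}

\begin{proof}
(a) Number the hairpins $0,\dots,h-1$ from the inside, and cut each into its two legs. When particle $r$ moves from its right leg to its left leg, it passes below $p_2$ and below the $r$ particles inside, whichever legs they are on. It crosses nothing else. The grading is therefore multiplied by $y_2t^r$. The left leg points down, which gives the minus sign. The expansion is (\ref{qbin}).

(b) Swing the top ends of the copies of $l_I$ clockwise, far from $\ab$, and tighten the arcs into nested hairpins hanging from $p_3$, as in Figure \ref{hairpinfig}. Since $p_3\neq X^-$, the small caps miss $\ab$, and we cut them off. As in (a), choosing the right leg of hairpin $r$ contributes $-y_3t^r$. Sliding that leg under $p_3$ to its left side contributes another $y_3$. The total is $\prod_r(1-y_3^2t^r)$.

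Reflection in the imaginary axis exchanges $l_A$ with $l_I$ and $p_1$ with $p_3$, and it negates crossing numbers. So the \emph{mirror image} of a computation is obtained by the substitution
\begin{equation}\label{mirror}
l_A\leftrightarrow l_I,\qquad \dot l_A\leftrightarrow\dot l_I,\qquad (y_1,y_2,y_3,t)\mapsto(y_3^{-1},y_2^{-1},y_1^{-1},t^{-1}).
\end{equation}
This gives the statement for $l_A$.
\end{proof}

\subsection{The Twist Rules}

The system $\dot l_I^{\,j}$ has exactly one state on $\ab_{0/1}$. Orient and grade $\ab_{0/1}$ so that this state has weight $1$, and carry the orientation and grading through the twists. Every $\ab_{u/v}$ is now oriented and graded.

\begin{propositionN}\label{tangleprop}
If $\langle\tau_{u/v}\rangle_j=\sum_kc_kX[j,k]$, then
\[
Z(\ab_{u/v},\,l_A^kl_I^{j-k})=(-q)^{-mj}(y_+^2;t)_j\,c_k.
\]
\end{propositionN}

\begin{proof}
For $\tau_{0/1}$, this follows from Lemma \ref{hairpin}(b) and the fact that $l_A$ misses $\ab_{0/1}$. The extra factors mentioned after (\ref{twist}) multiply to $(-q)^{mj}$. So it suffices to show that the sums $Z$ transform by the matrices $T_{hk}$ and $R_{hk}$.

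To compute $Z(T\ab,l_A^hl_I^{j-h})$, undo the twist. While doing so, drag the copies of $l_A$ by a clockwise half turn of a disk around $e_1$. Each copy now goes up on the left of $p_1$, down between $p_1$ and $p_2$, and up between $p_2$ and $p_3$. Push the first piece and both turns far from $\ab$, and discard the first piece. What remains is a nest as in Lemma \ref{hairpin}(a).

To find its grading, start with the $h$ particles on $e_1$. During the half turn, each crosses both moving punctures and each of the other $h-1$ particles once. They end on the left legs with grading $(y_1y_2)^ht^{\binom h2}$. The grading in Lemma \ref{hairpin}(a) is $y_2^ht^{\binom h2}$ there, so ours is $y_1^h$ times that one. Hence
\[
Z(T\ab,\,l_A^hl_I^{j-h})=\sum_kT_{hk}\,Z(\ab,\,l_A^kl_I^{j-k}).
\]
The right twist is the mirror image, and (\ref{mirror}) turns $T_{j-h,j-k}$ into $R_{hk}$.
\end{proof}

\subsection{The Correction Terms}

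Two of the intervals $e_i$ end at $X^+$. For $u,v>0$, take on each of them the point of $\ab_{u/v}$ nearest to $X^+$. We call the short subarc of $\ab_{u/v}$ between these points its \emph{tip}. Lines of positive slope cut off the corners $p_1,p_3$ of the lower square and the corner $p_2$ of the upper square. So the tip lies below the real axis when $X^+$ is $p_1$ or $p_3$, and above it when $X^+=p_2$. The tip of $\ab_{0/1}$ is a short subarc that passes under $p_3$ and ends on $e_3$.

For a $UP$ tangle, the system $\dot l_I^{\,j}$ has one state with all particles on the tip. For an $RI$ tangle, so does $\dot l_A^{\,j}$. Let $\Omega$ be the weight of this \emph{tip state}.

\begin{lemmaN}\label{tiplemma}
We have $\Omega=\bigl((-q)^ja^jq^{-j^2}\bigr)^n\,y_+^{\epsilon j}$.
\end{lemmaN}

\begin{proof}
For $\tau_{0/1}$, shorten $\dot l_I^{\,j}$ to $j$ small segments across the tip. We move this system through the twists so that it always has exactly one state, which then keeps the weight $1$.

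A top twist preserves $e_1$ and $e_3$, and a right twist preserves $e_0$ and $e_2$. In either case, exactly one of the two intervals ends at $X^+$. Call it $e$. Swing the system a quarter turn about $X^+$, along the tip, until it lies along $e$. Let it move with $e$ during the twist, and then swing it along the new tip until it is vertical again.

If the twist fixes $X^+$, the tip stays in its half-plane and the two swings cancel. If the twist moves $X^+$, then $e$ makes a half turn and the tip changes half-planes, so the swings cancel again and the net motion is a rigid half turn. Each particle then crosses every other particle and both moving punctures once. The grading is multiplied by $F$ for a right twist and by $F^{-1}$ for a top twist, where
\[
F=(-qy_+)^jt^{\binom j2}=q^ja^jq^{-j^2}.
\]

The twists that move $X^+$ are those counted in $n$. There is an even number of them, since $X^+$ starts at $p_3$ and ends at $p_1$ or $p_3$. So the system ends below $X^+$ and slightly to its left, pointing upward, with grading $F^{-n}$. In the $RI$ case we slide it under $X^+$ to the right, which multiplies the grading by $y_+^{-j}$. Replacing the grading by $1$ gives $\Omega=F^ny_+^{\epsilon j}$. As $n$ is even, this is the stated value.
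\end{proof}

\begin{propositionN}\label{closureprop}
For the tangle $\tau_{(u-v)/v}$, let $W=\sum_kw_k\,l_A^kl_I^{j-k}$, with $w_k$ as in (\ref{closure}). Then the closure of $\tau_{u/v}$ has
\[
P_j=C\,\frac{Z(\ab_{(u-v)/v},W)}{\Omega}.
\]
\end{propositionN}

\begin{proof}
Equation (\ref{closure}) and Proposition \ref{tangleprop} give $P_j=(-q)^{mj}\nu^\epsilon Z(W)$. Since $\nu y_+^j=a^{-j}q^{j^2}$, Lemma \ref{tiplemma} gives $(-q)^{mj}\nu^\epsilon\Omega=C$.
\end{proof}

For the tangle $\tau_{(u-v)/v}$ we have $y_2=-q$, so the coefficient $(-y_2)^kt^{\binom k2}$ in Lemma \ref{hairpin}(a) is $q^{k^2}$. Also, (\ref{mirror}) turns the formula for $W$ with $\epsilon=0$ into the formula with $\epsilon=1$, because $q^{-(j-k)^2}\qb jk_{t^{-1}}=q^{k^2-j^2}\qb jk$. It remains to compare $B^j$ with $W$.

\section{Rational Knots}\label{knotsec}

\subsection{The Theorem for Knots}

\begin{theoremN}\label{knotthm}
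For every rational knot $K_{u/v}$, Equation (\ref{PK}) holds with the vectors $S,A$ and the symmetric matrix $Q$ that Definition \ref{SAQ} assigns to $\mathcal D(K_{u/v})$.
\end{theoremN}

\begin{proof}
Undo the last top twist, dragging $\beta^j$ along. Now $X^-=p_2$, and $\beta$ joins $p_1$ to $p_3$ through the lower half-plane. Its intersection point nearest to $X^+$ lies on the tip. Pull the middle of $\beta^j$ far down, to form a nest of hairpins with legs $\dot l_A$ and $\dot l_I$. Choose the orientation and grading so that the legs at $X^+$ point upward and have grading $1$. Then $\xx_\omega$ is the tip state, and $\wt(\xx_\omega)=\Omega$.

If $\tau_{(u-v)/v}$ is $UP$, parts (a) and (b) of Lemma \ref{hairpin} give in turn
\[
Z(\beta^j)=\sum_kq^{k^2}\qb jkZ\bigl(\dot l_A^{\,k}\dot l_I^{\,j-k}\bigr)=Z(W).
\]
The mirror image gives $Z(\beta^j)=Z(W)$ in the $RI$ case. By Proposition \ref{closureprop}, $P_j=C\,Z(\beta^j)/\wt(\xx_\omega)$. Proposition \ref{quiverprop} finishes the proof.
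\end{proof}

\subsection{Comparison of the Correction Terms}\label{corsec}

In \cite[Section 4.5]{H2}, an $OP$ tangle is called $OP^+$ or $OP^-$ according as its fraction is greater or less than $1$. The constants printed there are
\begin{gather*}
\mu_1'=n-\#TUP,\qquad \mu_2'=\#TRI+\#TOP^+-\#ROP^--\#RUP,\\
\mu_3'=-\mu_2'-\#RRI.
\end{gather*}
A twist $TOP^-$ completes a passage from $UP$ to $RI$, and a twist $ROP^+$ completes a passage back. Hence $\#TOP^--\#ROP^+=\epsilon$, and
\[
(\mu_1,\mu_2,\mu_3)=(\mu_1'+\#RRI,\ \mu_2',\ \mu_3'+\#RRI).
\]
The two versions agree when no twist $RRI$ occurs. They always give the same value of $S_i-Q_{ii}-2A_i$, which is the quantity compared with the signature in \cite{H2}.

The change is necessary. For $K_{11/8}$ we have $\tau_{3/8}=R^2TRT\tau_{0/1}$, and the rules of Section \ref{bgrd} give
\[
-aP_1=a^2(q^2+q^{-2})-(q^4-q^2+2-q^{-2}+q^{-4})+a^{-2}(q^2-1+q^{-2}).
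\]
Here $\mu=(1,-1,1)$ and $\mu'=(-1,-1,-1)$, so the printed constants would give $q^{-4}P_1$. This is not invariant under $q\mapsto q^{-1}$, and so it is not the HOMFLY-PT polynomial of a knot in any framing.

\subsection{Example: The Figure-8 Knot}

The arc $\alpha_{5/2}$ leaves $X^+=p_2$ downward, crosses $e_0,e_2,e_3,e_0,e_2$ in turn, and ends at $X^-=p_1$. We have $\mu=(-1,-1,1)$. Before these constants are added, Definition \ref{SAQ} gives
\[
S=\begin{bmatrix}0\\1\\2\\-1\\-2\end{bmatrix},\qquad
A=\begin{bmatrix}0\\0\\2\\0\\-2\end{bmatrix},\qquad
Q=\begin{bmatrix}0&0&-1&-1&0\\0&1&-1&-1&1\\-1&-1&-2&-2&0\\-1&-1&-2&-1&0\\0&1&0&0&2\end{bmatrix}.
\]
Thus $-aP_1=1-q^2+a^2-q^{-2}+a^{-2}$. After the indices $1$ and $3$ are exchanged, $Q$ has the same upper triangle as the geometric matrix in \cite[Section 4.7]{H2}.

\section{2-component Rational Links}\label{linksec}

\subsection{The Theorem for Links}

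\begin{theoremN}\label{linkthm}
For every 2-component rational link $L_{u/v}$, Equation (\ref{PL}) holds with the vectors $S,A$ and the symmetric matrix $Q$ that Definition \ref{SAQ} assigns to $\mathcal D(L_{u/v})$.
\end{theoremN}

\begin{figure}[ht]
\begin{tikzpicture}
\fill (-1.9,0) circle (2pt) node[above]{$X^-$};
\fill (0,0) circle (2pt) node[above]{$Y$};
\fill (2.4,0) circle (2pt) node[above]{$X^+$};
\draw[thick,->,rounded corners=5pt] (1.9,-.1)--(1.9,-1.5)--(-2.5,-1.5)--(-2.5,1)--(-1.3,1)--(-1.3,-1.1)--(1.5,-1.1)--(1.5,-.1);
\draw[thick,->,rounded corners=5pt] (2.15,-.1)--(2.15,-1.75)--(-2.75,-1.75)--(-2.75,1.25)--(-1.05,1.25)--(-1.05,-.85)--(1.25,-.85)--(1.25,-.1);
\end{tikzpicture}
\caption{Two copies of $\beta'$ in the $UP$ case, after the last twist is undone. The arrowheads are on the inner legs.}
\label{linkfig}
\end{figure}

\begin{proof}
Let $b=(\beta')^j$. By Propositions \ref{quiverprop} and \ref{closureprop}, it suffices to show that
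\begin{equation}\label{linkgoal}
\frac{Z(b)}{\wt(\xx_\omega)}=(t;t)_j\,\frac{Z(W)}{\Omega}.
\end{equation}
Narrow $\beta'$ near $X^+$ until the part that turns around $X^+$, including both endpoints, is closer to $X^+$ than $\ab$ is. Then delete that part. The remaining arc starts next to $X^+$, follows $e_2$, turns clockwise around $X^-$, and returns. Now undo the last top twist.

Suppose first that $\tau_{(u-v)/v}$ is $UP$, so that $X^-=p_1$ and $X^+=p_3$. Stretch the arcs as in Figure \ref{linkfig}, and number them $0,\dots,j-1$ from the inside. Each goes down a copy of $\dot l_I$, its \emph{outer leg}, and passes around $p_1$ far from $\ab$. It then goes down a copy of $l_A$, under $p_2$, and up another copy of $\dot l_I$, its \emph{inner leg}. Let the grading be $1$ when all particles are on inner legs. Cut each arc into its outer leg and the hairpin formed by its other two legs.

Suppose all particles are on inner or outer legs. Moving particle $r$ along its arc from the inner leg to the outer leg multiplies the grading by $t^{-1-r}$. To see this, close up its path by a leftward step above the $r$ particles inside. The step has $\rho=t^{-r}$. The closed path is a counterclockwise loop around $p_1$ and these $r$ particles, so it has $\rho=y_1^{-2}t^{-2r}=t^{-1-2r}$.

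The outer legs point down. Therefore choosing the outer leg for the arcs in a set $O$ contributes $\prod_{r\in O}(-t^{-1-r})$. By (\ref{qbin}), the sum of these products over all $O$ of size $i$ is $(-t^{-j})^it^{\binom i2}\qb ji$. The other $j-i$ arcs form a nest, and Lemma \ref{hairpin}(a) applies to it. So the coefficient of $Z(l_A^k\dot l_I^{\,j-k})$ in $Z(b)$ is
\[
q^{k^2}\sum_i(-t^{-j})^it^{\binom i2}\qb ji\qb{j-i}k
=q^{k^2}\qb jk(t^{-j};t)_{j-k}
=q^{k^2}\qb jk\frac{(t^{-1};t^{-1})_j}{(t^{-1};t^{-1})_k}.
\]
The first equality uses $\qb ji\qb{j-i}k=\qb jk\qb{j-k}i$ and (\ref{qbin}). Applying Lemma \ref{hairpin}(b) at $p_3$ now gives
\[
Z(b)=(t^{-1};t^{-1})_j\,Z(W).
\]
The state $\xx_\omega$ comes first in the clockwise direction, so it is the tip state on the outer legs. Its weight is $\Omega\prod_{r=0}^{j-1}(-t^{-1-r})$, and (\ref{linkgoal}) follows.

In the $RI$ case, the mirror image of this computation gives $Z(b)=(t;t)_jZ(W)$, again with the inner legs pointing upward and graded by $1$. Reflection reverses the clockwise order, so $\xx_\omega$ is now the tip state on the inner legs. Its weight is $\Omega$, and (\ref{linkgoal}) follows again.
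\end{proof}

\subsection{Example: The Hopf Link}

For $L_{2/1}$ we have $\mu=(-1,0,0)$. The points $\kappa_1,\dots,\kappa_4$ lie at the lower right, lower left, upper left, and upper right of $\beta'$. Before the constants are added,
\[
S=\begin{bmatrix}0\\3\\2\\1\end{bmatrix},\qquad
A=\begin{bmatrix}0\\2\\0\\0\end{bmatrix},\qquad
Q=\begin{bmatrix}0&-1&0&0\\-1&-1&0&0\\0&0&2&1\\0&0&1&1\end{bmatrix}.
\]
Up to reordering, these are the data obtained for $L_{2/1}$ from \cite[Section 5.3]{H2}. They give $P_1=-q^{-1}(1-a^2q^2+q^4-q^2)/(1-q^2)$, as do the rules of Section \ref{bgrd}.

\end{document}
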